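\documentclass{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[A short proof of the equality of rate functions for RWRE]{A short proof of the equality of \\averaged and quenched large deviations \\for ballistic random walks in random environments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Yilmaz states that the quenched and averaged rate functions of a random walk in a uniformly elliptic i.i.d.\ environment agree near the limiting velocity, provided that the dimension is at least four and Sznitman's condition (T) holds. We give a short proof of the full theorem, including the nestling case. The second moment estimate at its core is reduced, by an orthogonality argument, to a condition at one finite scale. That condition has to be checked only for the untilted walk.
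\end{abstract}

\maketitle

\section{Introduction}

\subsection{The model}

Write $e_1,\ldots,e_d$ for the standard basis of $\mathbb{Z}^d$ and put $U:=\{\pm e_i\}_{i=1}^d$. An \textit{environment} $\omega=(\omega_x)_{x\in\mathbb{Z}^d}$ assigns to each site a probability vector on $U$. Its law $\mathbb{P}$, with expectation $\mathbb{E}$, is assumed throughout to satisfy
\begin{equation}\label{standing}
\mbox{the $\omega_x$ are i.i.d., and $\omega_x(z)\geq\delta$ for all $z\in U$ and some constant $\delta>0$.}
\end{equation}
The \textit{random walk in a random environment} (RWRE) is the Markov chain $(X_n)_{n\geq0}$ that moves from $x$ to $x+z$ with probability $\omega_x(z)$. When started at $x$, it has \textit{quenched} law $P_x^\omega$ and \textit{averaged} law $P_x:=\mathbb{E}P_x^\omega$. The corresponding expectations are $E_x^\omega$ and $E_x$. The subscript $o$ refers to the origin.

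We call the walk \textit{non-nestling} if $\mathrm{ess\,inf}\sum_{z}\omega_0(z)\langle z,\hat v\rangle>0$ for some unit vector $\hat v$, and \textit{nestling} if there is no such vector.

\subsection{Regeneration times}

Given a unit vector $\hat u$, a time $j\geq1$ is a \textit{regeneration time} if $\langle X_i,\hat u\rangle<\langle X_j,\hat u\rangle\leq\langle X_k,\hat u\rangle$ whenever $i<j\leq k$. List these times as $\tau_1<\tau_2<\cdots$, and set $\tau_0:=0$ and $\beta:=\inf\{i:\langle X_i-X_0,\hat u\rangle<0\}$. Condition (\textbf{T},$\hat u$) requires that $\langle X_n,\hat u\rangle\to\infty$ $P_o$-a.s.\ and that
$$E_o\Big[\sup_{i\leq\tau_1}\mathrm{e}^{c|X_i|}\Big]<\infty\quad\mbox{for some }c>0.$$

\begin{theorem}[Sznitman and Zerner \cite{SZ}, Sznitman \cite{Sz}]\label{regen}
Assume $d\geq2$, (\ref{standing}) and (\textbf{T},$\hat u$). Then $X_n/n$ converges $P_o$-a.s.\ to a deterministic $\xi_o\neq0$. For each unit vector $\hat v$ with $\langle\xi_o,\hat v\rangle>0$, the following hold relative to $\hat v$.
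\begin{itemize}
\item[(a)] (\textbf{T},$\hat v$) is satisfied, $P_o(\beta=\infty)>0$, and all $P_o$-moments of $\tau_1$ are finite.
\item[(b)] The pieces $(X_{\tau_m+i}-X_{\tau_m})_{0\leq i\leq\tau_{m+1}-\tau_m}$, $m\geq0$, are i.i.d.\ under $\bar P:=P_o(\,\cdot\,|\,\beta=\infty)$. Under $P_o$ they are independent, and those with $m\geq1$ have the same law as under $\bar P$.
\item[(c)] $\xi_o=\bar E[X_{\tau_1}]/\bar E[\tau_1]$, where $\bar E$ is expectation under $\bar P$.
\end{itemize}
\end{theorem}

\subsection{Previous results on large deviations for RWRE}

The one-dimensional theory is due to Greven and den Hollander \cite{GdH} and to Comets, Gantert and Zeitouni \cite{CGZ}. In higher dimensions, Zerner \cite{Ze} obtained the quenched large deviation principle (LDP) for nestling walks, and Varadhan settled the general case.

\begin{theorem}[Varadhan \cite{Va}]\label{LDP}
Assume (\ref{standing}). The laws of $X_n/n$ satisfy the LDP under $P_o$ with a convex rate function $I_a$, and under $P_o^\omega$, for $\mathbb{P}$-a.e.\ $\omega$, with a deterministic convex rate function $I_q$. If the walk is nestling, then $I_q(0)=0$.
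\end{theorem}

Under (\textbf{T}), the shape of $I_a$ near $\xi_o$ was described by Yilmaz \cite{Y10} and by Peterson and Zeitouni \cite{PZ}. Yilmaz \cite{Y11} then proved Theorem \ref{main} below. Its conclusion can fail when $d=2,3$, cf.\ \cite{YZ}. Bazaes, Mukherjee, Ram\'irez and Saglietti \cite{BMRS} adapted the method of \cite{Y11} to walks that need not be ballistic, under the assumption that the disorder is small.

\subsection{The main result}

Our purpose is to give a simpler proof of the following theorem.

\begin{theorem}[Yilmaz \cite{Y11}]\label{main}
Let $d\geq4$, and suppose that (\ref{standing}) holds and that (\textbf{T},$\hat u$) holds for some unit vector $\hat u$.
\begin{itemize}
\item[(a)] In the non-nestling case, $I_q$ and $I_a$ agree on an open neighborhood $\mathcal{A}_{eq}$ of $\xi_o$.
\item[(b)] In the nestling case, there are an open set $\mathcal{A}_{eq}^+$ and a smooth $(d-1)$-dimensional surface patch $\mathcal{A}_{eq}^b$ such that
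\begin{itemize}
\item[(i)] $I_q=I_a$ on $\mathcal{A}_{eq}^+$,
\item[(ii)] $\xi_o\in\mathcal{A}_{eq}^b\subset\partial\mathcal{A}_{eq}^+$,
\item[(iii)] $\langle\eta_o,\xi_o\rangle>0$, where $\eta_o$ is the unit normal to $\mathcal{A}_{eq}^b$ at $\xi_o$ that points into $\mathcal{A}_{eq}^+$, and
\item[(iv)] $I_q(t\xi)=tI_q(\xi)=tI_a(\xi)=I_a(t\xi)$ for all $\xi\in\mathcal{A}_{eq}^b$ and $t\in[0,1]$.
\end{itemize}
\end{itemize}
\end{theorem}

\noindent\textbf{Some remarks.}
\begin{itemize}
\item[1.] Theorems \ref{regen} and \ref{LDP} are the only results on RWRE that we use without proof. The argument in \cite{Y11} also needs the joint regeneration levels of two walks from \cite{RS}, tail estimates for these levels, a local limit theorem, a non-intersection estimate from \cite{BZ}, and the analysis of the averaged walk in \cite{Y10}. Here the first three are not needed. The last two are replaced by Lemma \ref{two} and by a few lines in Section \ref{proofsection}.
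\item[2.] The overall plan, an $L^2$ bound followed by convex duality, is that of \cite{Y11}. The implicit equation (\ref{implicit}) and the computation of $\eta_o$ follow \cite{Y10}; see also \cite{PZ}. The expansion (\ref{expansion}) in centered irreducible pieces is a version of the one that Ioffe and Velenik \cite[Section 2.6]{IV}, building on Sinai \cite{Si}, use for stretched polymers at weak disorder. The first half of the proof of Lemma \ref{two} is a qualitative form of an argument of Berger \cite{Be} and of Berger and Zeitouni \cite{BZ}.
\item[3.] In \cite{IV} the small parameter is the disorder, which is arbitrary here. The new step is to obtain a small parameter from the untilted walk at a large scale, in Subsection \ref{scale}.
\end{itemize}

\section{Proof of the main result}\label{proofsection}

\subsection{Outline}

By Theorem \ref{LDP} and Varadhan's lemma, the limits
$$\Lambda_q(\theta):=\lim_{n\to\infty}\frac1n\log E_o^\omega\big[\mathrm{e}^{\langle\theta,X_n\rangle}\big]\quad(\mathbb{P}\mbox{-a.s.})\qquad\mbox{and}\qquad\Lambda_a(\theta):=\lim_{n\to\infty}\frac1n\log E_o\big[\mathrm{e}^{\langle\theta,X_n\rangle}\big]$$
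exist, and their convex conjugates are $I_q$ and $I_a$, cf.\ \cite{DZ}. Jensen's inequality and bounded convergence give $\Lambda_q\leq\Lambda_a$. Hence $I_a\leq I_q$.

In Subsection \ref{prelim} we construct a smooth function $\lambda$ from the law of one regeneration piece. In Subsection \ref{lmgf} we prove that $\Lambda_a\leq\lambda\leq\Lambda_q$ on a suitable set of small $\theta$. The second inequality rests on an $L^2$ bound, whose proof occupies Section \ref{L2section}. Theorem \ref{main} is deduced in Subsection \ref{rates}.

From now on the hypotheses of Theorem \ref{main} are in force. After applying a symmetry of the lattice, we may assume that $\langle\xi_o,e_1\rangle>0$, and we take $\tau_m$, $\beta$ and $\bar P$ relative to $e_1$. We call $h(x):=\langle x,e_1\rangle$ the \textit{level} of $x$ and put $H_n:=\inf\{i:h(X_i)\geq n\}$. The norm of $L^2(\mathbb{P})$ is denoted by $\|\cdot\|_2$. The constants $c,C\in(0,\infty)$ may change from line to line.

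\subsection{Preliminaries on regeneration blocks}\label{prelim}

For a nearest-neighbor path $\gamma=(\gamma_0,\ldots,\gamma_n)$ with $\gamma_0=0$, let
$$n(\gamma):=n,\qquad y(\gamma):=\gamma_n,\qquad p_x^\omega(\gamma):=P_x^\omega(X_i=x+\gamma_i\mbox{ for all }i\leq n).$$
Its \textit{size} is $s(\gamma):=n$ in the non-nestling case and $s(\gamma):=\max_i|\gamma_i|_1$ in the nestling case. In both cases $|\gamma_i|\leq s(\gamma)$ for all $i$. Let $S$ be the size of $(X_i)_{i\leq\tau_1}$.

\begin{lemma}\label{size}
There is a $\kappa>0$ such that $E_o[\mathrm{e}^{4\kappa S}]<\infty$.
\end{lemma}

\begin{proof}
In the nestling case this is (\textbf{T},$e_1$). Otherwise, the local drift in some direction is always at least $2a>0$, and Azuma's inequality gives $P_o(|X_n|\leq an)\leq\mathrm{e}^{-cn}$. Therefore
$$P_o(\tau_1>n)\leq\mathrm{e}^{-cn}+P_o\Big(\sup_{i\leq\tau_1}|X_i|>an\Big),$$
and the last term decays exponentially by (\textbf{T},$e_1$).
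\end{proof}

Say that $j\in\{1,\ldots,n\}$ is a \textit{cut} of $\gamma$ if $h(\gamma_i)<h(\gamma_j)\leq h(\gamma_k)$ whenever $i<j\leq k\leq n$. A \textit{block} is a path that stays on nonnegative levels and has $n$ as its only cut. A \textit{chain} is a concatenation of blocks. We will use three elementary facts.
\begin{itemize}
\item[(B1)] If $\gamma$ is a block, then $p_x^\omega(\gamma)$ depends only on those $\omega_v$ with $|v-x|\leq s(\gamma)$ and $h(x)\leq h(v)<h(x+y(\gamma))$.
\item[(B2)] Under $\bar P$, the path $(X_i)_{i\leq\tau_1}$ is a block, and it equals a given block $\gamma$ with probability $\mathbb{E}p_o^\omega(\gamma)$. Indeed, $\{(X_i)_{i\leq\tau_1}=\gamma,\beta=\infty\}$ is the event that the walk follows $\gamma$ and afterwards never goes below level $h(y(\gamma))$. By (B1), this has $P_o$-probability $\mathbb{E}[p_o^\omega(\gamma)]P_o(\beta=\infty)$.
\item[(B3)] The cuts of a chain are the times at which its blocks end, so its decomposition into blocks is unique. A chain reaches its final level only at its last step. Thus the chains ending at $x$ have total $p_o^\omega$-weight at most
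$$b(x):=P_o^\omega\big(X_{H_{h(x)}}=x\big).$$
Note that $b(x)$ depends only on the levels below $h(x)$, and that $\sum_{h(x)=m}b(x)\leq1$ for each $m\geq0$.
\end{itemize}

Let $\mathcal{G}_{r,y}$ be the set of blocks with size $r$ and endpoint $y$, which is empty unless $|y|\leq r$. Put $Z_{r,y}:=\sum_{\gamma\in\mathcal{G}_{r,y}}p_o^\omega(\gamma)$. Then $Z_{r,y}\leq1$ by (B3), so $\mathbb{E}Z_{r,y}^2\leq\bar P(S=r)\leq C\mathrm{e}^{-4\kappa r}$ by (B2) and Lemma \ref{size}. Consequently,
\begin{equation}\label{A}
A:=\sum_{r,y}(4r+1)^{d/2}\,\mathrm{e}^{\kappa r}\|Z_{r,y}\|_2\in[1,\infty).
\end{equation}

We now define $\lambda$. In the non-nestling case, let $\chi(u):=\mathrm{e}^{-u}$. In the nestling case, let $\chi$ be a smooth function that equals $\mathrm{e}^{-u}$ for $u\geq0$ and vanishes for $u\leq-1$. The map $(\theta,\alpha)\mapsto\bar E[\mathrm{e}^{\langle\theta,X_{\tau_1}\rangle}\chi(\alpha\tau_1)]$ is smooth near $(0,0)$, by Lemma \ref{size} and the finiteness of the moments of $\tau_1$. At $(0,0)$ its value is $1$ and its $\alpha$-derivative is $-\bar E[\tau_1]\neq0$. The implicit function theorem provides a smooth function $\lambda$ near $0$ such that $\lambda(0)=0$ and
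\begin{equation}\label{implicit}
\bar E\big[\mathrm{e}^{\langle\theta,X_{\tau_1}\rangle}\chi(\lambda(\theta)\tau_1)\big]=1.
\end{equation}
Differentiating this identity shows that $\nabla\lambda(0)=\xi_o$ and that the Hessian $\mathcal{H}$ of $\lambda$ at $0$ satisfies
$$\langle v,\mathcal{H}v\rangle=\bar E\big[\langle v,X_{\tau_1}-\tau_1\xi_o\rangle^2\big]\big/\bar E[\tau_1].$$
The blocks $(0,e_1)$, $(0,e_2,0,e_1)$ and $(0,e_j,e_j+e_1)$, $j\geq2$, have positive $\bar P$-probability. If $\langle v,\mathcal{H}v\rangle=0$, the first two force $\langle v,e_1\rangle=\langle v,\xi_o\rangle=0$, and the others then force $v=0$. So $\mathcal{H}$ is positive definite.

Fix $\rho_0>0$ so small that, on $\{|\theta|<\rho_0\}$, we have $|\theta|+|\lambda(\theta)|<\kappa$ and $\nabla\lambda$ is a nowhere vanishing diffeomorphism onto its image. For $0<\rho\leq\rho_0$, put
$$\mathcal{C}(\rho):=\begin{cases}\{\theta:|\theta|<\rho\}&\mbox{in the non-nestling case,}\\ \{\theta:|\theta|<\rho,\ \lambda(\theta)\geq0\}&\mbox{in the nestling case.}\end{cases}$$
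For $\theta\in\mathcal{C}(\rho_0)$, every path satisfies
\begin{equation}\label{weight}
w_\theta(\gamma):=\exp\{\langle\theta,y(\gamma)\rangle-\lambda(\theta)n(\gamma)\}\leq\mathrm{e}^{\kappa s(\gamma)}.
\end{equation}

\subsection{The logarithmic moment generating functions}\label{lmgf}

For $\theta\in\mathcal{C}(\rho_0)$, define
$$K_\theta(x,x+y):=\sum_{r}\sum_{\gamma\in\mathcal{G}_{r,y}}w_\theta(\gamma)p_x^\omega(\gamma)\qquad\mbox{and}\qquad q_\theta(y):=\mathbb{E}K_\theta(0,y).$$
By (B2) and (\ref{implicit}), $q_\theta$ is a probability distribution on $\{h\geq1\}$. By (\ref{A}) and (\ref{weight}), $\sum_y\|K_\theta(0,y)\|_2\leq A$. For $n\geq0$, define $W_n=W_n^\theta$ by downward induction on the level:
\begin{equation}\label{W}
W_n(x):=1\ \mbox{ if }h(x)\geq n,\qquad W_n(x):=\sum_{x'}K_\theta(x,x')W_n(x')\ \mbox{ if }h(x)<n.
\end{equation}
The same induction and (B1) show that $W_n(x)$ depends only on the levels $\geq h(x)$, that $\mathbb{E}W_n(x)=1$, and that $\|W_n(x)\|_2\leq A^{(n-h(x))^+}$.

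\begin{lemma}\label{L2}
There is a $\rho\in(0,\rho_0]$ such that $\sup_n\|W_n^\theta(0)\|_2<\infty$ for all $\theta\in\mathcal{C}(\rho)$.
\end{lemma}

We postpone the proof to Section \ref{L2section} and fix such a $\rho$.

\begin{lemma}\label{equal}
$\Lambda_q=\Lambda_a=\lambda$ on $\mathcal{C}(\rho)$.
\end{lemma}

\begin{proof}
Let $\theta\in\mathcal{C}(\rho)$. Take $\alpha>\lambda(\theta)$ with $|\theta|+|\alpha|<\kappa$, and put $u_i:=\exp\{\langle\theta,X_i\rangle-\alpha i\}$. Then $u_i\leq\mathrm{e}^{\kappa S}$ for $i\leq\tau_1$, and $\bar E[u_{\tau_1}]<1$ by (\ref{implicit}). Since $E_o[\tau_1\mathrm{e}^{\kappa S}]<\infty$, Theorem \ref{regen}(b) gives
$$\sum_{i\geq0}E_o[u_i]=E_o\Big[\sum_{i<\tau_1}u_i\Big]+E_o[u_{\tau_1}]\sum_{m\geq0}\bar E[u_{\tau_1}]^m\,\bar E\Big[\sum_{i<\tau_1}u_i\Big]<\infty.$$
Hence $\Lambda_a(\theta)\leq\alpha$. Letting $\alpha\downarrow\lambda(\theta)$, we get $\Lambda_a(\theta)\leq\lambda(\theta)$.

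By (\ref{W}) and (B3), $W_n(0)$ is a sum of $w_\theta(\gamma)p_o^\omega(\gamma)$ over distinct paths with at least $n$ steps. Thus
$$W_n(0)\leq\sum_{i\geq n}E_o^\omega\big[\exp\{\langle\theta,X_i\rangle-\lambda(\theta)i\}\big].$$
If $\Lambda_q(\theta)<\lambda(\theta)$, it follows that $W_n(0)\to0$ a.s. This is impossible for a sequence that has mean one and is bounded in $L^2$. So $\lambda(\theta)\leq\Lambda_q(\theta)\leq\Lambda_a(\theta)$.
\end{proof}

\subsection{The rate functions}\label{rates}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\Lambda$ be $\Lambda_q$ or $\Lambda_a$. If $\theta$ is an interior point of $\mathcal{C}(\rho)$, then Lemma \ref{equal} and convexity give
$$\Lambda(\theta')\geq\lambda(\theta)+\langle\nabla\lambda(\theta),\theta'-\theta\rangle\quad\mbox{for all }\theta'\in\mathbb{R}^d.$$
Since $\nabla\lambda\neq0$, every point of $\mathcal{C}(\rho)$ is a limit of interior points. The inequality therefore holds for all $\theta\in\mathcal{C}(\rho)$, and it is an equality at $\theta'=\theta$. Taking convex conjugates,
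\begin{equation}\label{dual}
I_q(\xi)=I_a(\xi)=\langle\theta,\xi\rangle-\lambda(\theta)\quad\mbox{whenever }\theta\in\mathcal{C}(\rho)\mbox{ and }\xi=\nabla\lambda(\theta).
\end{equation}
The set $\mathcal{A}_{eq}:=\{\nabla\lambda(\theta):|\theta|<\rho\}$ is open and contains $\xi_o$. This proves (a).

In the nestling case, consider the smooth function $\varphi:=\lambda\circ(\nabla\lambda)^{-1}$ on $\mathcal{A}_{eq}$, and set
$$\mathcal{A}_{eq}^+:=\{\varphi>0\}\qquad\mbox{and}\qquad\mathcal{A}_{eq}^b:=\{\varphi=0\}.$$
Item (i) is contained in (\ref{dual}). As $\nabla\varphi$ never vanishes and $\varphi(\xi_o)=0$, the set $\mathcal{A}_{eq}^b$ is a smooth hypersurface satisfying (ii). The normal $\eta_o$ is a positive multiple of $\nabla\varphi(\xi_o)=\mathcal{H}^{-1}\xi_o$, which gives (iii). Finally, let $\xi=\nabla\lambda(\theta)\in\mathcal{A}_{eq}^b$ and $t\in[0,1]$. Then $\Lambda_a(\theta)=\lambda(\theta)=0$, and $I_q(\xi)=I_a(\xi)=\langle\theta,\xi\rangle$ by (\ref{dual}). Using convexity and $I_q(0)=0$, we obtain
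$$t\langle\theta,\xi\rangle=\langle\theta,t\xi\rangle-\Lambda_a(\theta)\leq I_a(t\xi)\leq I_q(t\xi)\leq tI_q(\xi)=t\langle\theta,\xi\rangle.$$
This proves (iv).
\end{proof}

\section{The $L^2$ estimate}\label{L2section}

It remains to prove Lemma \ref{L2}. Throughout this section, $\theta$ ranges over $\mathcal{C}(\rho_0)$. Put
$$M_n:=\max_{0\leq k\leq n}\|W_k^\theta(0)\|_2<\infty\qquad\mbox{and}\qquad G_\theta:=\sum_{k\geq0}q_\theta^{*k}.$$
By translation invariance, $\|W_n(x)\|_2\leq M_n$ whenever $h(x)\geq0$. A random walk with step law $q_\theta$ visits each level at most once, so its Green's function $G_\theta$ gives mass at most one to each level.

Our goal is an inequality $M_n\leq M_L+A\Phi_L(\theta)M_n$ in which $\Phi_L(\theta)$ does not depend on $n$, and is small when $L$ is large and $\theta$ is then taken close to $0$.

\subsection{Preliminaries on the Green's function and on two walks}

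The assumption $d\geq4$ enters only through the next lemma.

\begin{lemma}\label{green}
$G_\theta\in\ell^2(\mathbb{Z}^d)$, and $\|G_\theta-G_0\|_{\ell^2}\to0$ as $\theta\to0$.
\end{lemma}

\begin{proof}
Let $\phi_\theta(t)$, $t\in[-\pi,\pi]^d$, be the characteristic function of $q_\theta$. Let $\mu_\theta$ be its mean, so that $|\mu_\theta|\geq1$. Uniformly in $\theta$, the second moment of $q_\theta$ is bounded above, by (\ref{weight}) and Lemma \ref{size}. Its masses at $e_1,e_1+e_2,\ldots,e_1+e_d$ are at least $\delta^2\mathrm{e}^{-2\kappa}$, and these vectors generate $\mathbb{Z}^d$. Hence
$$1-\mathrm{Re}\,\phi_\theta(t)\geq c|t|^2\qquad\mbox{and}\qquad|\mathrm{Im}\,\phi_\theta(t)-\langle t,\mu_\theta\rangle|\leq C|t|^2.$$
Together these give $|1-\phi_\theta(t)|\geq c(|\langle t,\mu_\theta\rangle|+|t|^2)$. In orthonormal coordinates $(u,v)\in\mathbb{R}\times\mathbb{R}^{d-1}$ whose first axis is along $\mu_\theta$, we find
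$$\int_{[-\pi,\pi]^d}\frac{dt}{|1-\phi_\theta(t)|^{9/4}}\leq C\int_{|v|\leq\pi\sqrt d}\int_{\mathbb{R}}\frac{du\,dv}{(|u|+|v|^2)^{9/4}}\leq C\int_{|v|\leq\pi\sqrt d}\frac{dv}{|v|^{5/2}}<\infty,$$
because $d-1\geq3$. The bound is uniform in $\theta$.

The partial sums of $G_\theta$ have Fourier transforms $(1-\phi_\theta^k)/(1-\phi_\theta)$. Since $|\phi_\theta|<1$ a.e., these converge in $L^2$ to $1/(1-\phi_\theta)$. So $G_\theta\in\ell^2$, and this limit is its Fourier transform. As $\theta\to0$, we have $\phi_\theta\to\phi_0$ pointwise by dominated convergence. The uniform $L^{9/4}$ bound then shows that $1/(1-\phi_\theta)\to1/(1-\phi_0)$ in $L^2$, and Plancherel's theorem finishes the proof.
\end{proof}

The following lemma involves no tilt. Recall $b$ from (B3).

\begin{lemma}\label{two}
$\sum_{h(x)\geq0}\mathbb{E}[b(x)^2]<\infty$.
\end{lemma}

\begin{proof}
Let $u(x):=\bar P(X\mbox{ visits }x)$ and $J(x):=\bar E[\#\{i<\tau_1:X_i=x\}]$. Theorem \ref{regen}(b) gives $u\leq G_0*J$. Since $\|J\|_{\ell^1}=\bar E[\tau_1]<\infty$, we have $u\in\ell^2$. We can thus fix $k\geq1$ so large that $\sum_xu(x)u(x-ke_2)<1$.

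Let $\mathcal{D}$ be the event that two walks have disjoint ranges and that neither goes below its starting level. A union bound gives
$$c_0:=(P_o\times P_{ke_2})(\mathcal{D})\geq P_o(\beta=\infty)^2\Big(1-\sum_xu(x)u(x-ke_2)\Big)>0.$$
Put $D(x):=(P_x^\omega\times P_{x+ke_2}^\omega)(\mathcal{D})$, which depends only on the levels $\geq h(x)$. Two disjoint finite paths have independent quenched probabilities, and $\mathcal{D}$ is the decreasing limit of its finite-time versions. Therefore $\mathbb{E}D(x)=c_0$.

Now run two independent walks $X$ and $\tilde X$ from the origin in the same environment. For $h(x)=n\geq0$, consider the event
$$\mathcal{E}_x:=\big\{X_{H_n}=\tilde X_{\tilde H_n}=x,\ \ X_{H_m}\neq\tilde X_{\tilde H_m}\mbox{ for all }m>n\big\}.$$
These events are disjoint. The event $\mathcal{E}_x$ occurs if both walks enter level $n$ at $x$, then $\tilde X$ takes $k$ steps in the direction $e_2$, and the two remaining paths satisfy $\mathcal{D}$. By the strong Markov property, its quenched probability is at least $b(x)^2\delta^kD(x)$. Since $b(x)$ and $D(x)$ are independent, averaging and summing over $x$ gives $\delta^kc_0\sum_{h(x)\geq0}\mathbb{E}[b(x)^2]\leq1$.
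\end{proof}

\subsection{An orthogonality argument}

\begin{lemma}\label{orth}
If $f:\mathbb{Z}^d\to[0,\infty)$ is deterministic, summable and supported on $\{h\geq0\}$, then
$$\Big\|\sum_xf(x)(W_n(x)-1)\Big\|_2\leq AM_n\|f*G_\theta\|_{\ell^2}.$$
\end{lemma}

\begin{proof}
For $h(v)\geq0$, let
$$\Delta_{r,y}(v):=\sum_{\gamma\in\mathcal{G}_{r,y}}w_\theta(\gamma)\big(p_v^\omega(\gamma)-\mathbb{E}p_v^\omega(\gamma)\big)\qquad\mbox{and}\qquad V_{r,y}(v):=\Delta_{r,y}(v)W_n(v+y).$$
The two factors of $V_{r,y}(v)$ are independent by (B1). A variance is at most a second moment, so (\ref{weight}) yields
\begin{equation}\label{Vbound}
\|V_{r,y}(v)\|_2\leq\mathrm{e}^{\kappa r}\|Z_{r,y}\|_2M_n.
\end{equation}
For $0\leq h(x)<n$, the recursion (\ref{W}) can be written as
$$W_n(x)-1=\sum_yq_\theta(y)\big(W_n(x+y)-1\big)+\sum_{r,y}V_{r,y}(x).$$
Iterate this at most $n$ times, using that $W_n-1$ vanishes on $\{h\geq n\}$. With $g:=f*G_\theta$, the result is
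\begin{equation}\label{expansion}
\sum_xf(x)(W_n(x)-1)=\sum_{r,y}\ \sum_{0\leq h(v)<n}g(v)V_{r,y}(v).
\end{equation}
The series converges absolutely in $L^2(\mathbb{P})$, by (\ref{A}), (\ref{Vbound}) and $\sum_{h(v)<n}g(v)\leq n\|f\|_{\ell^1}$.

Fix $r$ and $y$. Suppose that $|v-v'|_\infty>2r$ and, say, $h(v)\leq h(v')$. The centered variable $\Delta_{r,y}(v)$ depends only on sites that are within distance $r$ of $v$ and below level $h(v+y)$. None of these sites enters $\Delta_{r,y}(v')$, $W_n(v+y)$ or $W_n(v'+y)$. Hence
$$\mathbb{E}[V_{r,y}(v)V_{r,y}(v')]=0.$$
Each $v$ has only $(4r+1)^d$ sites $v'$ with $|v-v'|_\infty\leq2r$. Expanding the square and using (\ref{Vbound}) and $2g(v)g(v')\leq g(v)^2+g(v')^2$, we get
$$\Big\|\sum_{0\leq h(v)<n}g(v)V_{r,y}(v)\Big\|_2\leq(4r+1)^{d/2}\mathrm{e}^{\kappa r}\|Z_{r,y}\|_2M_n\|g\|_{\ell^2}.$$
Now sum over $r$ and $y$ and recall (\ref{A}).
\end{proof}

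\subsection{Proof of Lemma \ref{L2}}\label{scale}

Let $L\geq1$. For $h(x)\geq L$, let $F_L^\theta(x)$ be the sum of $w_\theta(\gamma)p_o^\omega(\gamma)$ over the chains that end at $x$ and whose last block starts below level $L$. Iterating (\ref{W}) shows that
\begin{equation}\label{split}
W_k(0)=\sum_{h(x)\geq L}F_L^\theta(x)W_k(x)=W_L(0)+\sum_{h(x)\geq L}F_L^\theta(x)(W_k(x)-1)\quad\mbox{for }k\geq L.
\end{equation}
For $m\geq L$, let $F_{L,m}^\theta$ equal $F_L^\theta$ on level $m$ and zero elsewhere. It is measurable with respect to $\mathcal{F}_m:=\sigma(\omega_v:h(v)<m)$. For a random function $F$ on $\mathbb{Z}^d$, write $N(F):=(\mathbb{E}\|F\|_{\ell^2}^2)^{1/2}$. Define
$$\Phi_L(\theta):=\sum_{m\geq L}N\big(F_{L,m}^\theta*G_\theta\big).$$

\begin{lemma}\label{small}
\textup{(a)} $\Phi_L(0)\to0$ as $L\to\infty$. \textup{(b)} For each $L$, $\Phi_L(\theta)\to\Phi_L(0)$ as $\theta\to0$.
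\end{lemma}

\begin{proof}
(a) Here $w_0\equiv1$. We bound $N(F_{L,m}^0*G_0)$ in two ways.

First, let $R:=\sum_{k\geq0}K_0^k$. For $h(x)=m$, the variable $R(x,x')$ is independent of $\mathcal{F}_m$ and has mean $G_0(x'-x)$. Moreover, $\sum_xF_{L,m}^0(x)R(x,x')$ is a sum of $p_o^\omega(\gamma)$ over distinct chains ending at $x'$, and it vanishes unless $h(x')\geq L$. By (B3),
$$(F_{L,m}^0*G_0)(x')=\mathbb{E}\Big[\sum_xF_{L,m}^0(x)R(x,x')\,\Big|\,\mathcal{F}_m\Big]\leq\mathbb{E}[b(x')\,|\,\mathcal{F}_m]\,\mathbf{1}_{\{h(x')\geq L\}}.$$
Jensen's inequality gives
$$N(F_{L,m}^0*G_0)^2\leq\epsilon_L:=\sum_{h(x')\geq L}\mathbb{E}[b(x')^2],$$
and $\epsilon_L\to0$ by Lemma \ref{two}.

Second, $\|F_{L,m}^0\|_{\ell^1}\leq1$ by (B3). Decomposing according to the level $k<L$ at which the last block starts, and recalling that $G_0$ has mass at most one on that level, we get
$$\mathbb{E}\|F_{L,m}^0\|_{\ell^1}^2\leq\mathbb{E}\|F_{L,m}^0\|_{\ell^1}\leq\sum_{k=0}^{L-1}\bar P\big(h(X_{\tau_1})=m-k\big)\leq\bar P(S>m-L).$$
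By Young's inequality and Lemmas \ref{size} and \ref{green}, $N(F_{L,m}^0*G_0)\leq C\mathrm{e}^{-2\kappa(m-L)}$, where $C$ does not depend on $L$ or $m$. Combining the two bounds,
$$\Phi_L(0)\leq\sum_{j\geq0}\min\big(\epsilon_L^{1/2},C\mathrm{e}^{-2\kappa j}\big)\to0.$$

(b) Define $F_L^*$ like $F_L^\theta$, but with the factor $w_\theta(\gamma)$ of each block $\gamma$ replaced by its upper bound $\mathrm{e}^{\kappa s(\gamma)}$. The chains involved have at most $L$ blocks, and these use disjoint sets of levels. So (\ref{A}) gives $\sum_x\|F_L^*(x)\|_2\leq A+\cdots+A^L<\infty$. The weight of each chain is continuous in $\theta$. By dominated convergence, $\sum_x\|F_L^\theta(x)-F_L^0(x)\|_2\to0$ as $\theta\to0$.

For deterministic $g$, Minkowski's inequality gives $N(F*g)\leq\|g\|_{\ell^2}\sum_x\|F(x)\|_2$. Therefore
$$|\Phi_L(\theta)-\Phi_L(0)|\leq\|G_\theta\|_{\ell^2}\sum_x\|F_L^\theta(x)-F_L^0(x)\|_2+\|G_\theta-G_0\|_{\ell^2}\sum_x\|F_L^*(x)\|_2,$$
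which tends to zero by Lemma \ref{green}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L2}]
By Lemma \ref{small}, we can choose first $L$ and then $\rho\in(0,\rho_0]$ so that $A\Phi_L(\theta)\leq1/2$ for all $\theta\in\mathcal{C}(\rho)$. Fix such a $\theta$, and let $L\leq k\leq n$.

For each $m\geq L$, the family $(W_k(x))_{h(x)=m}$ is independent of $\mathcal{F}_m$. The function $F_{L,m}^\theta$ is $\mathcal{F}_m$-measurable, and it is a.s.\ summable because $\mathbb{E}W_L(0)=1$. We may thus apply Lemma \ref{orth} conditionally on $\mathcal{F}_m$, with $f=F_{L,m}^\theta$, to obtain
$$\Big\|\sum_xF_{L,m}^\theta(x)(W_k(x)-1)\Big\|_2\leq AM_n\,N\big(F_{L,m}^\theta*G_\theta\big).$$
Summing over $m$ in (\ref{split}) gives
$$\|W_k(0)\|_2\leq M_L+A\Phi_L(\theta)M_n\leq M_L+\tfrac12M_n.$$
This bound is trivially true for $k<L$ as well, so $M_n\leq M_L+\frac12M_n$. Since $M_n$ is finite, we conclude that $M_n\leq2M_L$ for all $n\geq L$.
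\end{proof}

\begin{thebibliography}{99}

\bibitem{BMRS} R.~Bazaes, C.~Mukherjee, A.~F.~Ram\'irez and S.~Saglietti. Quenched and averaged large deviations for random walks in random environments: the impact of disorder. \textit{Ann. Appl. Probab.} 33 (2023), 2210--2246.

\bibitem{Be} N.~Berger. Limiting velocity of high-dimensional random walk in random environment. \textit{Ann. Probab.} 36 (2008), 728--738.

\bibitem{BZ} N.~Berger and O.~Zeitouni. A quenched invariance principle for certain ballistic random walks in i.i.d.\ environments. In \textit{In and Out of Equilibrium 2}, Progr. Probab. 60, Birkh\"auser, 2008, 137--160.

\bibitem{CGZ} F.~Comets, N.~Gantert and O.~Zeitouni. Quenched, annealed and functional large deviations for one-dimensional random walk in random environment. \textit{Probab. Theory Related Fields} 118 (2000), 65--114.

\bibitem{DZ} A.~Dembo and O.~Zeitouni. \textit{Large Deviations Techniques and Applications}, 2nd ed. Springer, 1998.

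\bibitem{GdH} A.~Greven and F.~den Hollander. Large deviations for a random walk in random environment. \textit{Ann. Probab.} 22 (1994), 1381--1428.

\bibitem{IV} D.~Ioffe and Y.~Velenik. Crossing random walks and stretched polymers at weak disorder. \textit{Ann. Probab.} 40 (2012), 714--742.

\bibitem{PZ} J.~Peterson and O.~Zeitouni. On the annealed large deviation rate function for a multi-dimensional random walk in random environment. \textit{ALEA} 6 (2009), 349--368.

\bibitem{RS} F.~Rassoul-Agha and T.~Sepp\"al\"ainen. Almost sure functional central limit theorem for ballistic random walk in random environment. \textit{Ann. Inst. Henri Poincar\'e Probab. Stat.} 45 (2009), 373--420.

\bibitem{Si} Ya.~G.~Sinai. A remark concerning random walks with random potentials. \textit{Fund. Math.} 147 (1995), 173--180.

\bibitem{Sz} A.-S.~Sznitman. On a class of transient random walks in random environment. \textit{Ann. Probab.} 29 (2001), 724--765.

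\bibitem{SZ} A.-S.~Sznitman and M.~Zerner. A law of large numbers for random walks in random environment. \textit{Ann. Probab.} 27 (1999), 1851--1869.

\bibitem{Va} S.~R.~S.~Varadhan. Large deviations for random walks in a random environment. \textit{Comm. Pure Appl. Math.} 56 (2003), 1222--1245.

\bibitem{Y10} A.~Yilmaz. Averaged large deviations for random walk in a random environment. \textit{Ann. Inst. Henri Poincar\'e Probab. Stat.} 46 (2010), 853--868.

\bibitem{Y11} A.~Yilmaz. Equality of averaged and quenched large deviations for random walks in random environments in dimensions four and higher. \textit{Probab. Theory Related Fields} 149 (2011), 463--491.

\bibitem{YZ} A.~Yilmaz and O.~Zeitouni. Differing averaged and quenched large deviations for random walks in random environments in dimensions two and three. \textit{Comm. Math. Phys.} 300 (2010), 243--271.

\bibitem{Ze} M.~P.~W.~Zerner. Lyapounov exponents and quenched large deviations for multidimensional random walk in random environment. \textit{Ann. Probab.} 26 (1998), 1446--1476.

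\end{thebibliography}
\end{document}
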